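\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\complex}{{\mathbb C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Off-diagonal decay of Bergman kernels]
{Off-diagonal decay of Bergman kernels\\ by exact local reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Christ's theorem that the Bergman kernels of the
powers $L^\lambda$ of a positive line bundle with a $C^\infty$ metric are at
most $\exp(-h(\lambda)\sqrt{\lambda\log\lambda})$ away from the diagonal, for
some $h\to\infty$. The Bergman projection is approximated by powers of an
explicit operator of short range. The proof uses only Taylor's formula, the mean
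value property, and H\"ormander's $L^2$ estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
Throughout, $X$ is a compact complex manifold of dimension $n$, and $g$ is a
$C^\infty$ Hermitian metric on $X$, with distance function $\rho$ and volume
measure $\mu$. We are given a holomorphic line bundle $L$ over $X$, with a
$C^\infty$ Hermitian metric of strictly positive curvature.

For $\lambda=1,2,\dots$ these data define the Hilbert space $L^2_\lambda$ of
square integrable sections of $L^\lambda$. The holomorphic sections form a
finite-dimensional subspace $H^2_\lambda$. Write $B_\lambda$ for the orthogonal
projection onto this subspace, and $B_\lambda(x,y)$ for its kernel, the Bergman
kernel. Its behavior near the diagonal as $\lambda\to\infty$ is described by the
asymptotic expansions of \cite{tian},\cite{catlin},\cite{zelditch},\cite{BBS}.
Our subject is its size when $x$ and $y$ stay apart.

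\subsection{Subexponential decay}
At a fixed distance from the diagonal, weighted $L^2$ estimates give the bound
$e^{-c\sqrt\lambda}$; see \cite{berndtsson},\cite{delin},\cite{lindholm}.
Christ \cite{christ} improved this as follows.

\begin{theorem}\label{thm:main}
Let $X,g,L$ be as above, and let $\delta>0$. There are $\Lambda<\infty$ and a
function $h$, with $h(\lambda)\to\infty$ as $\lambda\to\infty$, such that
\begin{equation}
|B_\lambda(x,y)|\le e^{-h(\lambda)\sqrt{\lambda\log\lambda}}
\quad\text{whenever $\lambda\ge\Lambda$ and $\rho(x,y)\ge\delta$.}
\end{equation}
\end{theorem}

By the examples in \cite{christslow}, no one function $h\to\infty$ serves for
all smooth metrics.

The proof in \cite{christ} estimates the Green kernel of the $\dbar$--Laplacian
on $(0,1)$ forms. It rests on analytic hypoellipticity of the Kohn Laplacian,
with bounds uniform over a family of CR structures. It also requires elliptic
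bootstrapping, and a separate microlocal argument when $n=1$. Hezari and Xu
\cite{HX} followed the same route to obtain explicit functions $h$ for Gevrey
and other classes of metrics; those refinements are not treated here.

The proof below uses no Green kernel, no hypoellipticity or elliptic
bootstrapping, and no asymptotic expansion of $B_\lambda$. It is the same in all
dimensions.

\subsection{Orientation}
Fix a large integer $N$. We construct an operator $S$ which enlarges supports by
at most $2r$, where $r\asymp\sqrt{N\lambda^{-1}\log\lambda}$, and which satisfies
\[
SB_\lambda=B_\lambda S=B_\lambda,\qquad \norm{S-B_\lambda}\le\lambda^{-N/2}.
\]
Then $S^M-B_\lambda=(S-B_\lambda)^M$. If $M$ is about $\delta/3r$, then $S^M$
does not connect points at distance $\delta$, and it differs from $B_\lambda$ by
at most $\lambda^{-NM/2}\le\exp(-c\delta\sqrt{N\lambda\log\lambda})$. Since $N$
is arbitrary, the theorem follows.

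Two ideas are taken from \cite{christ}: Taylor approximation of high order at
the scale $r$, and iteration of an operator of range comparable to $r$. Cutting
off a polynomial and correcting it by H\"ormander's estimate is Tian's method of
peak sections \cite{tian}. Local kernels which reproduce holomorphic sections up
to a small error were constructed by Berman, Berndtsson and Sj\"ostrand
\cite{BBS}. Closest to our local construction is that of Hezari, Kelleher, Seto
and Xu \cite{HKSX}, who perturb the Gaussian model by polynomials. The recovery
of an orthogonal projection from a reproducing operator and its adjoint goes
back to Kerzman and Stein \cite{KS}.

What is added here is that a short telescoping sum yields a local kernel which
reproduces with \emph{no} error. This is what permits iteration on $B_\lambda$
itself, since an error $O(\lambda^{-N})$ in the identity $SB_\lambda=B_\lambda$
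would swamp the bound sought.

\section{An exact local reproducing kernel}

Fix a Borel section $\sigma$ of $L$ with $|\sigma|\equiv1$. The value at $x$ of
a section of $L^\lambda$ will be regarded as a complex number, by means of the
basis vector $\sigma(x)^\lambda$. Thus
$B_\lambda(x,y)=\sum_i s_i(x)\overline{s_i(y)}$ for any orthonormal basis
$\{s_i\}$ of $H^2_\lambda$.

\begin{proposition}\label{prop:local}
There is a constant $C_0$ with the following property. For each integer $N\ge1$
there is $C_N<\infty$ such that for all sufficiently large $\lambda$ there are
sections $k_x\in L^2_\lambda$, $x\in X$, with $k_x(y)$ a Borel function of
$(x,y)$, satisfying
\begin{enumerate}
\item[(a)] $k_x(y)=0$ if $\rho(x,y)>r$, where
$r=C_0\sqrt{N\lambda^{-1}\log\lambda}$;
\item[(b)] $\langle u,k_x\rangle=u(x)$ for every $u\in H^2_\lambda$;
\item[(c)] $\norm{k_x}\le C_N\lambda^{n/2}$ and
$\dist(k_x,H^2_\lambda)\le C_N\lambda^{n/2-N}$.
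\end{enumerate}
\end{proposition}

The threshold for $\lambda$ may depend on $N$, but $C_0$ does not. We first
deduce Theorem~\ref{thm:main}, then recall H\"ormander's estimate, and finally
prove the proposition.

\section{The local kernel implies the far-from-diagonal bound}

\begin{lemma}\label{lemma:powers}
Let $B$ be an orthogonal projection in a Hilbert space. Let $T$ be a bounded
operator with $TB=B$ and $\norm{T-B}\le\eps\le1$, and set $S=T+T^*-T^*T$. Then
$\norm{S^M-B}\le(3\eps)^M$ for every integer $M\ge1$.
\end{lemma}

\begin{proof}
Since $I-S=(I-T)^*(I-T)$, we have $SB=B$. Taking adjoints gives $BS=B$. Hence
$S^M-B=(S-B)^M$, by induction on $M$. With $Q=I-B$ and $E=T-B$,
\[
S-B=Q-(Q-E)^*(Q-E)=QE+E^*Q-E^*E,
\]
and this has norm at most $3\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $N>n$, let $\lambda$ be large, and write $B=B_\lambda$. Define
$Tf(x)=\langle f,k_x\rangle$ for $f\in L^2_\lambda$. By (b), $TB=B$ and
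\[
(T-B)f(x)=\langle f,k_x\rangle-\langle Bf,k_x\rangle=\langle f,k_x-Bk_x\rangle .
\]
So by (c), $\norm{T-B}\le\mu(X)^{1/2}C_N\lambda^{n/2-N}\le\frac13\lambda^{-N/2}$
for large $\lambda$. Lemma~\ref{lemma:powers} now gives
$\norm{S^M-B}\le\lambda^{-NM/2}$ for all $M\ge1$.

Let $\rho(x,y)\ge\delta$, and take $M=\lceil\delta/(3r)\rceil$. For large
$\lambda$ we have $12r<\delta$, and therefore $(2M+2)r<\delta$. By (a), the
kernels of $T$ and $T^*$ vanish where $\rho>r$. So the kernel of $S^M$ vanishes
where $\rho>2Mr$, and $\langle S^Mk_y,k_x\rangle=0$. On the other hand, (b)
gives $Bk_y=\sum_i\overline{s_i(y)}s_i$, and then
$\langle Bk_y,k_x\rangle=B_\lambda(x,y)$. Consequently
\begin{equation}\label{eq:final}
\begin{aligned}
|B_\lambda(x,y)|=|\langle(B-S^M)k_y,k_x\rangle|
&\le C_N^2\lambda^n\lambda^{-NM/2}\\
&\le C_N^2\lambda^n
\exp\Big(-\frac{\delta\sqrt N}{6C_0}\sqrt{\lambda\log\lambda}\Big).
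\end{aligned}
\end{equation}

For $\lambda\ge2$ define $h(\lambda)$ by requiring
$e^{-h(\lambda)\sqrt{\lambda\log\lambda}}$ to be the larger of $e^{-\lambda}$
and $\sup_{\rho(x,y)\ge\delta}|B_\lambda(x,y)|$. By \eqref{eq:final},
$\liminf_{\lambda\to\infty}h(\lambda)\ge\delta\sqrt N/(6C_0)$ for every $N>n$.
Thus $h(\lambda)\to\infty$.
\end{proof}

\section{An off-the-shelf bound}

We quote H\"ormander's estimate \cite{hormander} in the following form
\cite{demailly}. Let $\omega$ be a K\"ahler form on the compact manifold $X$.
Let $G$ be a holomorphic line bundle with a smooth Hermitian metric whose
curvature form is $\ge a\omega$, where $a>0$. Then every smooth $\dbar$--closed
$G$--valued $(n,1)$ form $v$ equals $\dbar u$ for some $G$--valued $(n,0)$ form
$u$ with $\norm{u}^2\le a^{-1}\norm{v}^2$.

\begin{lemma}\label{lemma:hormander}
There is $C<\infty$ such that for all sufficiently large $\lambda$ and all
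smooth sections $s$ of $L^\lambda$,
\[
\dist(s,H^2_\lambda)\le C\lambda^{-1/2}\norm{\dbar s}.
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the curvature form of $L$, and fix a smooth metric on the
canonical bundle $K_X$. Sections of $L^\lambda$ are $(n,0)$ forms with values in
$G=L^\lambda\otimes K_X^{-1}$, whose curvature is $\ge\lambda\omega/2$ for large
$\lambda$. Solve $\dbar u=\dbar s$ as above; then $s-u\in H^2_\lambda$. The norms
defined by $\omega$ and by $g$ are comparable, uniformly in $\lambda$.
\end{proof}

\section{Proof of Proposition~\ref{prop:local}}

Fix $N$, and let $\lambda$ be large. Constants implicit in the notation
$O(\cdot)$ may depend on $N$, but not on $x$ or $\lambda$. Lebesgue measure on
$\complex^n$ is denoted by $dV$.

\subsection{Gauge change and dilation}
Partition $X$ into finitely many Borel sets, each relatively compact in a
coordinate patch over which $L$ has a holomorphic frame. Given $x$, use the
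patch assigned to it, and write the squared length of the frame as
$e^{-\varphi}$. Translate $x$ to the origin, and use the positive square root of
the complex Hessian of $\varphi$ at $x$ to make a linear change of coordinates,
so that
\[
\varphi(z)=2\operatorname{Re}\ell(z)+|z|^2+\psi(z),\qquad \psi(z)=O(|z|^3),
\]
with $\ell$ a holomorphic polynomial of degree at most $2$. Multiply the frame
by $e^{\ell}$ and by a unimodular constant. We obtain a holomorphic frame $\tau$
with $\tau(x)=\sigma(x)$, and
\[
|\tau|^2=e^{-|z|^2-\psi(z)},\qquad d\mu=b\,e^{-\gamma(z)}\,dV(z),
\]
where $b>0$ is a constant and $\gamma$ is smooth and real, with $\gamma(0)=0$.

These data are Borel functions of $x$, and are defined on a ball $|z|<\eps_0$
independent of $x$. Uniformly in $x$, the numbers $b^{\pm1}$ and each derivative
of $\psi$ and $\gamma$ are bounded, and $g$ is comparable to the Euclidean
metric. In particular $\rho(x,z)\le C_1|z|$, with $C_1$ independent of $x$ and
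$N$.

Set
\[
\zeta=\lambda^{1/2}z,\quad R=4\sqrt{N\log\lambda},\quad
D=\{|\zeta|<R\},\quad d\nu=e^{-|\zeta|^2}dV(\zeta).
\]
For large $\lambda$ the closure of $D$ lies in the coordinate ball. Let
$\norm{\cdot}_\nu$ be the norm of $L^2(D,\nu)$. For a function $f$ on $D$, let
$[f]$ be the section equal to $f\tau^\lambda$ on $D$ and to zero elsewhere. Then
\begin{equation}\label{eq:inner}
\langle[f_1],[f_2]\rangle=b\lambda^{-n}\int_D f_1\overline{f_2}\,e^{-F}\,d\nu,
\end{equation}
where $F(\zeta)=\lambda\psi(\lambda^{-1/2}\zeta)+\gamma(\lambda^{-1/2}\zeta)$.
On $D$ we have $F=O(\lambda^{-1/2}R^3)=O(\lambda^{-1/3})$. In particular
\begin{equation}\label{eq:norms}
\norm{[f]}=O(\lambda^{-n/2}\norm{f}_\nu).
\end{equation}

\subsection{Taylor expansion}
Let $F_1$ be the Taylor polynomial of $F$ at $0$, of degree $2N+2$ in
$(\zeta,\bar\zeta)$. The derivatives of $F$ of order $2N+3$ are
$O(\lambda^{-N-1/2})$, so on $D$
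\[
F-F_1=O(\lambda^{-N-1/2}R^{2N+3})=O(\lambda^{-N}),\qquad F_1=O(\lambda^{-1/3}).
\]
Define $q$ by $1-q=\sum_{j=0}^{3N}(-F_1)^j/j!$. Then $q$ is a polynomial in
$(\zeta,\bar\zeta)$ of degree at most $d=3N(2N+2)$, and on $D$
\begin{equation}\label{eq:q}
q=O(\lambda^{-1/3}),\qquad 1-q-e^{-F}=O(\lambda^{-N}).
\end{equation}

\subsection{A telescoping sum}
Let $P$ be the orthogonal projection of $L^2(D,\nu)$ onto its subspace of
holomorphic functions. Both $D$ and $\nu$ are invariant under rotation of each
coordinate. Hence the monomials $\zeta^\kappa$ are an orthogonal basis for this
subspace, and $\zeta^\alpha\bar\zeta^\beta$ is orthogonal to $\zeta^\kappa$
unless $\kappa=\alpha-\beta$. So $P$ maps polynomials in $(\zeta,\bar\zeta)$ to
holomorphic polynomials, without raising degrees. Define
\[
p_0=1,\qquad p_{j+1}=P(qp_j),\qquad p=p_0+p_1+\dots+p_{3N-1}.
\]
Then $p$ is a holomorphic polynomial of degree at most $3Nd$. By \eqref{eq:q},
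$\norm{p_j}_\nu=O(\lambda^{-j/3})$ for $j\le3N$, and so
\begin{equation}\label{eq:p}
\norm{p}_\nu=O(1),\qquad \norm{p_{3N}}_\nu=O(\lambda^{-N}).
\end{equation}
Since $P((1-q)p_j)=p_j-p_{j+1}$, we have the exact identity
\begin{equation}\label{eq:telescope}
P\big((1-q)p+p_{3N}\big)=1.
\end{equation}

The required section is
\[
k_x=\frac{\lambda^n}{b\,\nu(D)}\,[f],\qquad\text{where}\quad
f=e^{F}\big((1-q)p+p_{3N}\big).
\]
Because $D$ and $P$ do not depend on $x$, this formula shows that $k_x(y)$ is a
Borel function of $(x,y)$. Property (a) holds with $C_0=4C_1$. To verify (b),
write $u\in H^2_\lambda$ as $v\tau^\lambda$ on $D$, with $v$ holomorphic. By
\eqref{eq:inner}, \eqref{eq:telescope} and the mean value property,
\[
\langle u,k_x\rangle
=\frac1{\nu(D)}\int_D v\,\overline{\big((1-q)p+p_{3N}\big)}\,d\nu
=\frac1{\nu(D)}\int_D v\,d\nu=v(0)=u(x).
\]

\subsection{Conclusion of the proof}
It remains to verify (c). Since $f-p=e^F\big((1-q-e^{-F})p+p_{3N}\big)$, the
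bounds \eqref{eq:q} and \eqref{eq:p} give
\begin{equation}\label{eq:close}
\norm{f-p}_\nu=O(\lambda^{-N}).
\end{equation}
Thus $\norm{f}_\nu=O(1)$. As $b\,\nu(D)$ is bounded below, \eqref{eq:norms}
gives $\norm{k_x}=O(\lambda^{n/2})$.

All norms on the space of polynomials of degree at most $3Nd$ are equivalent,
and this space does not depend on $\lambda$. Hence
\[
\int_{\complex^n}|p|^2e^{-|\zeta|^2/2}\,dV
=O\Big(\int_{|\zeta|<1}|p|^2\,d\nu\Big)=O(1),
\]
and consequently
\begin{equation}\label{eq:tail}
\int_{|\zeta|\ge R/2}|p|^2\,d\nu=O(e^{-R^2/8})=O(\lambda^{-2N}).
\end{equation}

Choose $\chi\in C_0^\infty(D)$ with $0\le\chi\le1$, with $\chi=1$ for
$|\zeta|\le R/2$, and with $\nabla_\zeta\chi=O(1)$. The section $s=[\chi p]$ is
smooth on $X$. Moreover $\dbar s=[p]\,\dbar\chi$, where $\dbar\chi$ vanishes for
$|\zeta|<R/2$ and has length $O(\lambda^{1/2})$ with respect to $g$. By
\eqref{eq:norms}, \eqref{eq:close} and \eqref{eq:tail},
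\[
\norm{[f]-s}+\lambda^{-1/2}\norm{\dbar s}=O(\lambda^{-n/2-N}).
\]
Lemma~\ref{lemma:hormander} now gives
$\dist([f],H^2_\lambda)=O(\lambda^{-n/2-N})$. Multiplying by
$\lambda^n/(b\,\nu(D))$, we obtain $\dist(k_x,H^2_\lambda)=O(\lambda^{n/2-N})$.
\qed

\end{document}
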